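# Linear divisibility sequences: an exact classification, and rigidity from prime divisors alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville proved that every linear divisibility sequence of integers has a certain product form, and left open the conditions under which the converse holds. We give a finite list of necessary and sufficient conditions, valid over every finitely generated integrally closed domain of any characteristic. We also show that the product form follows from a much weaker hypothesis: for one suitable $q$, the primes dividing $u_n$ divide $u_{qn}$. As consequences, it is decidable whether an integer linear recurrence is a divisibility sequence, and Granville's conjecture on sequences of odd order is true.

## 1. Introduction

Throughout, $R$ is a finitely generated integral domain, such as $\mathbb Z$, a ring of $S$-integers, $\mathbb Z[X]$ or $\mathbb F_p[X]$. Its fraction field is $K$, and $\Omega$ is an algebraic closure of $K$. Linear recurrences are indexed by $n\ge1$ and have nonzero characteristic roots. A *linear divisibility sequence* (LDS) in $R$ is a linear recurrence with values in $R$ such that $u_n\mid u_{rn}$ for all $n,r\ge1$.

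The *period* $M$ of a linear recurrence is the number of roots of unity in the group generated by its characteristic roots. In characteristic $p$ we multiply this number by a power $p^i$, $i\ge 1$, that exceeds the order of the recurrence.

A **cyclotomic presentation** of $u$ is a formula

$$u_n=\kappa_a\,\lambda_a^{\,n}\,n^{e_a}\prod_{j=1}^t P_{j,a}(\eta_j^{\,n})\qquad\text{for } n\equiv a \pmod L, \tag{1}$$

where $a$ runs over $\mathbb Z/L\mathbb Z$ and:

- $\kappa_a\in\Omega$, $\lambda_a\in\Omega^\times$ and $e_a\in\mathbb Z_{\ge0}$;
- the $\eta_j\in\Omega^\times$ are not roots of unity and are pairwise multiplicatively independent;
- each $P_{j,a}$ is a monic polynomial whose roots are $L$-th roots of unity;
- in characteristic $p$, we have $p\mid L$ and all $e_a=0$.

Note that $u_n=0$ exactly when $\kappa_a=0$.

### Previous results

Bézivin, Pethő and van der Poorten [BPP] showed that an LDS divides a product of Lucas-type sequences and a power of $n$. Koshkin [K] classified the polynomials with $P(T)\mid P(T^r)$ for all $r$.

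The strongest result I know is Granville's Theorem 1 in [G], which is still the reference classification in [N]. Granville shows that every LDS in $\mathbb Z$ has the form (1) (see [G, §§4, 6.2]). He then groups conjugate factors to write it as a periodic sequence of rationals times three kinds of basic LDS. Three limitations remain.

1. **The theorem has no converse.** Granville writes that the conditions on the periodic factor "appear to be complicated". He states a converse only when there is no exponential factor [G, Corollary 2].
2. **The proof needs divisibility with multiplicities.** The weaker hypotheses considered in [G], such as $u_n\mid u_{qn}$ for one prime $q\nmid M$, are still of this kind. The quotient and gcd theorems of [CZ], [L] and [GW] need integral quotients or exponentially large gcds.
3. **It is confined to characteristic zero.**

### New results

**Theorem A (prime divisors suffice).** *Let $u$ be a linear recurrence in $R$ of period $M$, and let $q\ge2$ be an integer that is nonzero in $K$. Assume that $\gcd(q,M)=1$, or that $u$ does not vanish identically on any class modulo $M$. The following are equivalent.*

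*(a) There is a nonzero $\rho\in R$ such that, for all large $n$, every maximal ideal containing $u_n$ contains $\rho u_{qn}$.*

*(b) The sequence $u$ has a cyclotomic presentation such that, whenever $\kappa_{qa}\ne0$,*
$$\kappa_a\neq0,\qquad e_a>0\Rightarrow e_{qa}>0,\qquad P_{j,a}(\zeta)=0\Rightarrow P_{j,qa}(\zeta^q)=0 .$$

For example, a linear recurrence of nonzero integers has the form (1) as soon as every prime factor of $u_n$ divides $u_{2n}$, even if finitely many exceptional primes are allowed.

The side conditions cannot be dropped. With $q=2$, a sequence vanishing at all even $n$ satisfies (a). With $q=p$, so does $X^n+(X+1)^n+1\in\mathbb F_p[X]$.

Now let $R$ be integrally closed. Given (1), let $E/K$ be a finite extension containing all its data. Let $\mathcal V$ be the set of valuations at the height-one primes of the integral closure of $R$ in $E$. For $R=\mathbb Z$ these are the finite primes of the number field $E$. An element $c\in K$ lies in $R$ if and only if $v(c)\ge0$ for all $v\in\mathcal V$.

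Write (1) as $u_n=\kappa_aC_n$, where $C_n\neq 0$ is the product of the remaining factors. For $v\in\mathcal V$, and $b$ a multiple of $a$ in $\mathbb Z/L\mathbb Z$, put

$$s_v(a)=v(\lambda_a)+\sum_j\deg P_{j,a}\cdot\min\{0,v(\eta_j)\},$$

$$\delta_v(a,b)=\min\Big\{v(C_{rn}/C_n):\ n\equiv a,\ rn\equiv b \ (\mathrm{mod}\ L),\ \ 1\le r\le(4L)^{t+2},\ 1\le n\le(4rL)^{t+2}\Big\}.$$

These numbers do not involve the $\kappa_a$.

**Theorem B (exact classification).** *Let $R$ be integrally closed. Every LDS in $R$ has a cyclotomic presentation. A $K$-valued sequence with a given cyclotomic presentation is an LDS in $R$ if and only if the following hold for all $v\in\mathcal V$, all $a$, and all $1\le r\le L$ for which $b=ra$ has $\kappa_b\ne0$:*

- **(B1)** $\kappa_a\ne0$, $\ e_a\le e_b$, *and* $P_{j,a}(T)\mid P_{j,b}(T^r)$ *for all* $j$;
- **(B2)** $0\le s_v(a)\le r\,s_v(b)$;
- **(B3)** $v(\kappa_1)\ge -v(C_1)$ *and* $v(\kappa_a)-v(\kappa_b)\le\delta_v(a,b)$.

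This is a finite list. Given (B1), the other conditions are automatic at every $v$ where the $\lambda_a$, the $\eta_j$ and the nonzero $\kappa_a$ are units. Being $K$-valued is also a finite condition, since a recurrence of order at most $k$ is $K$-valued once its first $2k$ terms are.

The linear inequalities (B3) are the conditions on the periodic factor that are missing from [G]. Section 8 shows that two natural simplifications of them are false.

**Corollary 1.** *It is decidable whether a given linear recurrence of integers is an LDS.*

**Corollary 2.** *Let $u$ be an LDS in $\mathbb Z$ of odd order that is non-degenerate, meaning that no ratio of two distinct characteristic roots is a root of unity. Then its characteristic polynomial has a rational root.*

Corollary 2 proves the conjecture (Hyp 1) of [G, §11], that this polynomial is reducible when the order exceeds $1$. Order $3$ was known.

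The main tool is a support theorem for recurrences, Theorem C below. Results of this type begin with Corrales-Rodrigáñez and Schoof [CS], who treat $\alpha^n-1$ and $\beta^n-1$; see also [BBS]. Cases 1 and 2 of §3 use standard methods from that area. The main new arguments are Case 3 of §3, §4 and §6.

## 2. Notation and cited results

Fix multiplicatively independent $\gamma_1,\dots,\gamma_d\in\Omega^\times$. Let
$$\mathcal A=\Omega[x,y_1^{\pm1},\dots,y_d^{\pm1}],$$
with $x$ omitted in positive characteristic. For $F\in\mathcal A$ put $F[n]=F(n,\gamma_1^n,\dots,\gamma_d^n)$.

A *progression* is a set $\{a+Mk:k\ge0\}$ with $a,M\ge1$. By linear independence of exponential polynomials, a nonzero $F$ cannot have $F[n]=0$ on a whole progression.

Suppose that $u$ has period $M$, and that the $\gamma_i$ form a basis, modulo torsion, of the group generated by its roots. Then there are $U_a\in\mathcal A$ with
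$$u_n=U_a[n]\qquad\text{for } n\equiv a\pmod M.$$
In characteristic $p$ this uses the fact that $\binom ni \bmod p$ has period $p^s$ when $i<p^s$.

Call $F\in\mathcal A$ **cyclotomic** if it is a unit times a product of factors $x$ and $y^{\mathbf m}-\zeta$, with $\mathbf m\ne0$ and $\zeta$ a root of unity. Its irreducible factors have the same form, with $\mathbf m$ primitive. So divisors of cyclotomic elements are cyclotomic. A cyclotomic $F$ has $F[n]\ne0$ for all $n\ge1$.

If every $U_a$ is zero or cyclotomic, then $u$ has a cyclotomic presentation. Indeed, take $\eta_j=\gamma^{\mathbf m_j}$, where $\pm\mathbf m_j$ are the primitive vectors that occur.

Write $F\prec G$ *on a progression* $\mathcal N$ if there is a finitely generated ring $A\subset\Omega$, containing the $\gamma_i^{\pm1}$ and the coefficients of $F$ and $G$, such that
$$G[n]\in\sqrt{F[n]A}\qquad\text{for all } n\in\mathcal N .$$
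This property persists when $A$ is enlarged or $\mathcal N$ is shrunk. Finitely generated rings are Jacobson, so it says that every maximal ideal containing $F[n]$ contains $G[n]$.

**Theorem C.** *Suppose that $G\ne0$ and that $F\prec G$ on some progression. In characteristic $0$, suppose also that $G$ is cyclotomic. Then $F$ divides a power of $G$ in $\mathcal A$.*

We use the theorems of Chebotarev, Skolem–Mahler–Lech and Bertini–Noether, and the following four results.

**(HQ)** *Hadamard quotient theorem* [vdP], [R]. If the termwise quotients of two linear recurrences over a number field are all defined and lie in one finitely generated ring, then they agree with a linear recurrence for large $n$.

**(Sp)** *Specialization* [R]; see also [CZ]. Let $A$ be a finitely generated domain of characteristic $0$, let $0\ne\rho\in A$, and let $\Gamma\subset A^\times$ be a finitely generated torsion-free group. Then some homomorphism $\varphi:A\to\overline{\mathbb Q}$ is injective on $\Gamma$ and has $\varphi(\rho)\ne0$.

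**(Or)** *Orders of reductions* [P, Proposition 4.2 of the arXiv version]. Let $\theta_1,\dots,\theta_d$ be multiplicatively independent elements of a number field, and fix finitely many rational primes $\ell$. For these $\ell$, the $\ell$-adic valuations of the orders of the $\theta_i \bmod \mathfrak p$ take any prescribed nonnegative values for infinitely many $\mathfrak p$.

**(Fr)** *Hrushovski's theorem*, in the form [V, Theorem 0.1]. Let $Z$ and $C$ be irreducible varieties over $\overline{\mathbb F}_p$, with $Z$ defined over $\mathbb F_Q$ and with Frobenius morphism $\phi$. If $c_1,c_2:C\to Z$ are dominant, then for every large $i$ some point of $C$ satisfies $c_2=\phi^i\circ c_1$.

In proving Theorem C, note first that $F\neq0$, because $G[n]\ne0$ for some $n\in\mathcal N$. Every irreducible factor of $F$ inherits the hypothesis. **So in §§3–4 we assume that $F$ is irreducible and $F\nmid G$, and derive a contradiction.**

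## 3. Theorem C in characteristic zero

We may take $G$ to be a product of irreducible factors $x$ and $y^{\mathbf m}-\zeta$, each defined over $A$.

By Bertini–Noether there is a nonzero $\rho\in A$ with the following property: every specialization not killing $\rho$ keeps $F$ irreducible, and keeps it non-associate to each factor of $G$. By (Sp) we may also keep the $\gamma_i$ independent. The relation $\prec$ survives specialization.

We may therefore assume that $\Omega=\overline{\mathbb Q}$ and that $A=\mathcal O_S$ is the ring of $S$-integers of a Galois number field $E$, where $S$ is a finite set of rational primes. Write $\mathcal N=\{a+Mk:k\ge 0\}$.

### Case 1: $F$ involves $x$

The ideal $(F,G)$ contains a nonzero $H(y)$. Choose $m\in\mathcal N$ at which neither $H$ nor the leading coefficient of $F$ in $x$ vanishes. Let $\theta$ be a root of $F(x,\gamma^m)$. Then $G(\theta,\gamma^m)\ne0$.

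Take a large prime $p$ that splits completely in $E(\theta)$, and a prime $\mathfrak p$ above it. Choose $n\in\mathcal N$ with $n\equiv m \pmod{M(p-1)}$ and $n\equiv\theta\pmod{\mathfrak p}$. Then $\mathfrak p$ divides $F[n]$ but not $G[n]$, a contradiction.

### Case 2: $F$ is free of $x$ and cyclotomic

After a change of basis, $F=y_1-\zeta$. Shrinking $\mathcal N$, assume that $\zeta^M=1$. Put $\theta=\gamma_1^a/\zeta$.

Choose a prime $\ell$ that divides none of the following: $aM$, the orders of the roots of unity in the factors of $G$, and the nonzero coordinates of their exponent vectors. By (Or) there are primes $\mathfrak p$, above arbitrarily large $p$, such that modulo $\mathfrak p$:

- the order $\tau$ of $\theta$ is prime to $M\ell$;
- the order of $\gamma_i$ has $\ell$-adic valuation $i$, for $2\le i\le d$.

Choose a positive multiple $b$ of $\tau$ with $b\equiv1\pmod{M\ell p}$, and put $n=ab\in\mathcal N$. Then $\gamma_1^n\equiv\zeta$, so $\mathfrak p\mid F[n]$.

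For large $p$, the factors $x$ and $y_1-\zeta'$ (with $\zeta'\neq\zeta$) of $G$ do not vanish modulo $\mathfrak p$ at $n$. Any other factor is $y^{\mathbf m}-\zeta'$ with $(m_2,\dots,m_d)\ne0$. It does not vanish either, because the order of $\gamma^{n\mathbf m}$ is divisible by $\ell$ and the order of $\zeta'$ is not. So $\mathfrak p\nmid G[n]$, a contradiction.

### Case 3: $F$ is free of $x$ and not cyclotomic

The hypothesis gives no bound on the multiplicity of a prime in $F[m]$. We obtain one by comparing $F[m]$ with $F[m\ell]$ for large primes $\ell$.

Put $f(n)=N_{E/\mathbb Q}F[n]$. Shrinking $\mathcal N$ three times, we arrange in turn that:

1. no nonempty subsum of the terms of $F[n]$ vanishes for any $n\in\mathcal N$ (by Skolem–Mahler–Lech);
2. $f(n)=\sum_{i=1}^kc_i\beta_i^n$ on $\mathcal N$, where $c_i,\beta_i\in E^\times$ and no $\beta_i/\beta_j$ with $i\neq j$ is a root of unity;
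3. $k!\mid M$, and $\mathbb Q(\mu_M)$ contains the maximal abelian subfield of $E$.

Enlarge $S$ so that the $c_i$ and $\beta_i$ are $S$-units.

Since $G$ is cyclotomic, there is a finite Galois-stable set $\Theta\subset\mathcal O_S^\times$, containing no root of unity, such that $G[n]$ divides a power of
$$g(n)=n\prod_{\theta\in\Theta}(\theta^n-1)\in\mathbb Q^\times .$$
Thus for $n\in\mathcal N$, every prime of $\mathcal O_S$ dividing $F[n]$ divides $g(n)$.

Fix $m\in\mathcal N$. Let $T$ consist of $S$ and the rational primes dividing $g(m)$. Put
$$W=M\prod_{\mathfrak p\text{ above }T}N\mathfrak p\,(N\mathfrak p-1).$$

**Step 1.** *If $z\ge1$, $z\equiv1\pmod M$ and $\gcd(z,W)=1$, then $\operatorname{ord}_pf(mz)=\operatorname{ord}_pf(m)$ for all $p\in T\setminus S$.*

For $\mathfrak p$ above $T$, let $\sigma_{\mathfrak p}$ be the least value of $\operatorname{ord}_{\mathfrak p}\gamma^{\mathbf m}$ over the monomials $y^{\mathbf m}$ of $F$. Let $F_{\mathfrak p}$ be the sum of the terms attaining it. By (1) in the list above,
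$$w_{\mathfrak p}=\operatorname{ord}_{\mathfrak p}F_{\mathfrak p}[mz]-\sigma_{\mathfrak p}mz$$
is finite.

After division by one of its exponentials, $F_{\mathfrak p}[n]$ is a fixed linear combination of $n$-th powers of $\mathfrak p$-adic units. The other terms of $F[n]$, divided by the same exponential, tend to $0$ $\mathfrak p$-adically. So there is a $J\ge1$ such that all large integers $\ell\equiv z\pmod{W^J}$ satisfy
$$\operatorname{ord}_{\mathfrak p}F[m\ell]=\sigma_{\mathfrak p}m\ell+w_{\mathfrak p}\qquad\text{for all }\mathfrak p\text{ above }T. \tag{2}$$

By the choice of $M$ and Chebotarev's theorem, infinitely many primes $\ell\equiv z \pmod{W^J}$ split completely in $E$. For large such $\ell$, Fermat's theorem gives
$$f(m\ell)\equiv f(m)\not\equiv0\pmod\ell .$$

Suppose that $\mathfrak p$ is not above $T$ and divides $F[m\ell]$. Then $\mathfrak p\nmid\ell$, and $\mathfrak p$ divides $g(m\ell)$ but not $g(m)$. Hence some $\theta^m$ has order exactly $\ell$ modulo $\mathfrak p$, and so $N\mathfrak p\equiv1\pmod\ell$.

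Factoring $|f(m\ell)|$ as a product of norms, and using (2) and Fermat's theorem, we get
$$\pm f(m)\equiv|f(m\ell)|\equiv\prod_{\mathfrak p\text{ above }T}N\mathfrak p^{\,\sigma_{\mathfrak p}m+w_{\mathfrak p}}\pmod\ell .$$
The right side is a positive rational number independent of $\ell$, and the congruence holds for infinitely many $\ell$. So the right side equals $|f(m)|$.

For $\mathfrak p$ above $T\setminus S$ we have $\sigma_{\mathfrak p}=0$ and $w_{\mathfrak p}=\operatorname{ord}_{\mathfrak p}F[mz]$. This proves Step 1.

**Step 2.** *In $\mathcal O_S$, $F[m]$ divides $h(m)=\prod_{i=2}^k\big((\beta_i/\beta_1)^{Mm}-1\big)$.*

Let $p\notin S$ and $e=\operatorname{ord}_pf(m)>0$. Then $p\in T$.

Choose $b\ge1$ with $b\equiv1\pmod M$ and with $Mb\equiv1$ modulo every prime that divides $W$ but not $M$. Those primes exceed $k$. So Step 1 applies to $z=1+jMb$ for $0\le j<k$, and gives
$$\sum_{i=1}^k c_i\beta_i^m(\beta_i^{mMb})^j\equiv0\pmod{p^e}\qquad(0\le j<k).$$
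We now eliminate, as in the Vandermonde arguments of [G, §5]. Combining these congruences with the coefficients of $\prod_{i\ge2}(X-\beta_i^{mMb})$ gives
$$p^e\ \Big|\ \prod_{i\ge2}\big(\beta_1^{mMb}-\beta_i^{mMb}\big).$$
Since $\gcd(b,W)=1$, the $b$-th power map is bijective on the units modulo any power of any $\mathfrak p\mid p$. We may therefore delete $b$ from the exponents. Hence $F[m]\mid f(m)\mid h(m)$.

**Step 3.** Step 2 holds for every $m\in\mathcal N$, and the sequence $h$ does not depend on the choices made there. By (HQ), $h(m)/F[m]$ is an exponential polynomial for large $m\in\mathcal N$.

Choose a basis $\gamma'$, modulo torsion, of the group generated by its roots, the $\beta_i$ and the $\gamma_i$. On a subprogression we have $\gamma_i^m=\xi_i(\gamma'^{\,m})^{\mathbf a_i}$, where the $\xi_i$ are roots of unity and the $\mathbf a_i$ are linearly independent. There $h$ is represented by a cyclotomic polynomial. So its divisor $F(\xi_1y'^{\,\mathbf a_1},\dots,\xi_dy'^{\,\mathbf a_d})$ is cyclotomic.

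The map $y'\mapsto(\xi_iy'^{\,\mathbf a_i})_i$ is surjective, and it sends torsion translates of subtori to torsion translates of subtori. The irreducible hypersurface $F=0$ is therefore such a translate. So $F$ is cyclotomic, a contradiction. ∎

## 4. Theorem C in characteristic $p$

Replace $F(y)$ and $G(y)$ by $F(\gamma^ay)$ and $G(\gamma^ay)$, and then replace $\gamma$ by $\gamma^M$. The hypothesis now holds for all $n\ge0$.

Let $\mathbb F=\overline{\mathbb F}_p\subset\Omega$ and $\mathbb T=\mathbb G_m^d$. Let $X$ be the irreducible affine variety over $\mathbb F$ with coordinate ring $\mathbb F[A]\subset\Omega$. Then $\gamma$ is a morphism $X\to\mathbb T$, and $F$ and $G$ are regular functions on $X\times\mathbb T$. Choose $Q$ so that $X$ and $\gamma$ are defined over $\mathbb F_Q$. The Frobenius morphism then satisfies $\gamma(\phi z)=\gamma(z)^Q$.

**Products of values of $\gamma$ fill $\mathbb T$.** Fix $z_*\in X$ and put $V=\gamma(X)/\gamma(z_*)$. The closures of the product sets $V^i$ are irreducible and increasing, so they stabilize. The limit is closed under multiplication. It is a subgroup, because all points of $\mathbb T(\mathbb F)$ are torsion.

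No $\gamma^{\mathbf m}$ with $\mathbf m\neq0$ is constant on $X$, so this subgroup is $\mathbb T$. Thus some $V^i$ contains a dense open set, and $V^{2i}=\mathbb T$. Fix $s\ge 2$ such that every point of $\mathbb T$ is a product of $s-1$ values of $\gamma$.

**The hypersurface $Y$.** Let $Y\subset X\times\mathbb T$ be the unique component of $\{F=0\}$ that dominates $X$. Since $F\nmid G$, the function $G$ does not vanish identically on $Y$. Since $Y\ne X\times\mathbb T$, the previous paragraph gives:

$(*)$ $Y$ is not stable under all the translations $y\mapsto y\,\gamma(z')/\gamma(z'')$, with $z',z''\in X$.

Suppose that $Y$ and $\{(z,y):(z,\gamma(z)y)\in Y\}$ were both products, say $X\times Y'$ and $X\times Y''$. Then $Y'=\gamma(z)Y''$ for all $z$, contradicting $(*)$. So, replacing $F(y),G(y)$ by $F(\gamma y),G(\gamma y)$ if necessary, we may assume:

$(**)$ $Y$ is not of the form $X\times Y'$.

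**A correspondence.** The morphism
$$\pi:X^{s+1}\to X\times\mathbb T\times X,\qquad(z_0,\dots,z_s)\mapsto\big(z_0,\ \gamma(z_1)\cdots\gamma(z_s),\ z_s\big)$$
is surjective. So some component $H$ of $\{F\circ\pi=0\}$ has dense image in $Y\times X$. This $H$ has codimension one, and $G\circ\pi$ does not vanish identically on it.

Let $c_1,c_2:H\to X^s$ be the maps forgetting $z_s$ and $z_0$ respectively. Both are dominant:

- If $c_2$ were not, then $H=X\times H'$ by dimension, contradicting $(**)$.
- If $c_1$ were not, then $H=H'\times X$. For each $z'$, the set $\pi(H)$ and its closure $Y\times X$ would then be stable under $(z,y,z'')\mapsto(z,\,y\gamma(z')/\gamma(z''),\,z')$. This contradicts $(*)$.

Apply (Fr) with $Z=X^s$ and $C=H\setminus\{G\circ\pi=0\}$. We obtain a point of $C$ with $z_j=\phi^{ij}(z_0)$ for all $j$. Put $n=Q^i+Q^{2i}+\dots+Q^{si}$. Then $\gamma(z_1)\cdots\gamma(z_s)=\gamma(z_0)^n$.

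So $F[n]$ vanishes at $z_0$ and $G[n]$ does not. This contradicts $F\prec G$. ∎

## 5. Proof of Theorem A

Let $\mathbb B=\operatorname{Spec}\mathcal A$. The first lemma is a variant of the classical fact that subvarieties of tori stable under a power map are torsion cosets.

**Lemma 1.** *Let $Q\ge2$ be an integer that is nonzero in $K$, and put $\Psi(x,y)=(Qx,y^Q)$. If $Y\subsetneq\mathbb B$ is closed and irreducible and $\Psi(Y)\subset Y$, then some cyclotomic element vanishes on $Y$.*

*Proof.* Suppose first that the $y_i$ are algebraically dependent on $Y$. A minimal dependent subset satisfies an irreducible polynomial relation $F(y)=0$, unique up to scalars. Then $F(y)\mid F(y^N)$ for every power $N$ of $Q$. Hence $F(\xi y)\mid F(y^N)$ for every vector $\xi$ of $N$-th roots of unity.

If $F$ had three non-collinear exponent vectors, these translates would give $\gg N^2$ non-associate irreducible factors of a polynomial of degree $N\deg F$. That is impossible for large $N$. So the exponents are collinear, and by irreducibility $F$ is associate to some $y^{\mathbf m}-\zeta$ with $\zeta\neq 0$. Invariance gives $\zeta^Q=\zeta$.

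Otherwise the characteristic is $0$, and $Y$ is a hypersurface with an equation
$$x^s+\sum_{i=1}^s a_i(y)x^{s-i}=0,\qquad a_i\in\Omega(y).$$
Invariance gives $a_i(y^Q)=Q^ia_i(y)$. Comparing lexicographic leading coefficients forces $a_i=0$. So $x$ vanishes on $Y$. ∎

**Lemma 2.** *Consider a presentation (1), an integer $r\ge1$, and classes $a$ and $b=ra$ with $\kappa_a\kappa_b\ne0$. Let $A\subset\Omega$ be a finitely generated ring containing the $u_n$.*

*(i) If $u_{rn}\in\sqrt{u_nA}$ for all large $n\equiv a$, then $e_a>0\Rightarrow e_b>0$, and $P_{j,a}(\zeta)=0\Rightarrow P_{j,b}(\zeta^r)=0$.*

*(ii) If $u_{rn}\in u_nA$ for all large $n\equiv a$, then $e_a\le e_b$ and $P_{j,a}(T)\mid P_{j,b}(T^r)$.*

*Proof.* Let $\gamma$ be a basis, modulo torsion, of the group generated by $\lambda_a$, $\lambda_b$ and the $\eta_j$. On a progression inside the class $a$ we have $\eta_j^n=Y_j[n]$, where $Y_j=\xi_jy^{\mathbf m_j}$. Here the $\xi_j$ are roots of unity, and the $\mathbf m_j$ are nonzero and pairwise non-proportional.

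On this progression $u_n=F[n]$ and $u_{rn}=G[n]$, where up to units
$$F=x^{e_a}\prod_jP_{j,a}(Y_j),\qquad G=x^{e_b}\prod_jP_{j,b}(Y_j^r).$$

In case (i), Theorem C shows that $F$ divides a power of $G$. In case (ii), let $D=\gcd(F,G)$. Then $D[n]\neq0$, so $F/D\prec G/D$. By Theorem C, $F/D$ is a unit, so $F\mid G$.

Both conclusions follow, because $x$ and the various $Y_j-\zeta$ are pairwise coprime non-units. ∎

**Proof that (a) implies (b).** Put $A=R[1/\rho]$. By (a), $u_{q^in}\in\sqrt{u_nA}$ for all large $n$ and all $i\ge0$.

Fix a class $a$ modulo $M$ with $U_a\ne0$. Choose $i_0\geq 0$ and a power $Q>1$ of $q$ such that $b=q^{i_0}a$ satisfies $Qb\equiv b\pmod M$. If $\gcd(q,M)=1$, take $i_0=0$. Under either hypothesis of the theorem, $U_b\neq0$.

With $\Psi$ as in Lemma 1, let $Z\subsetneq\mathbb B$ be the common zero set of the $U_b\circ\Psi^i$ for $i\ge0$. The morphism $\Psi$ is finite and $\Psi(Z)\subset Z$. So the closed sets $\Psi^i(Z)$ decrease and stabilize at some $Z'$, whose components are permuted by $\Psi$.

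Apply Lemma 1 to each component, with a suitable power of $\Psi$. This gives a cyclotomic element vanishing on $Z'$. Its pullback under a power of $\Psi$ is a cyclotomic $G$ vanishing on $Z$.

By the Nullstellensatz there is a finite relation $G^c=\sum_iH_i\cdot(U_b\circ\Psi^i)$ in $\mathcal A$. Therefore
$$G[n]^c=\sum_iH_i[n]\,u_{Q^in}\qquad\text{for } n\equiv b\pmod M.$$
Hence $U_b\prec G$ on the large members of the class $b$. It follows that $U_a\prec G(q^{i_0}x,y^{q^{i_0}})$ on the large members of the class $a$. By Theorem C, $U_a$ is cyclotomic.

So $u$ has a cyclotomic presentation. For large $n$, $u_n=0$ forces $u_{qn}=0$. This gives the first condition in (b), and Lemma 2(i) gives the other two.

**Proof that (b) implies (a).** Let $A$ be generated over $R$ by the $L$-th roots of unity, the $\lambda_a$, the $\eta_j$, the nonzero $\kappa_a$, and their inverses. By (b), $u_n$ divides a power of $u_{qn}$ in $A$.

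Choose a nonzero $\rho\in R$ such that $A[1/\rho]$ is integral over $R[1/\rho]$. Every maximal ideal of $R$ not containing $\rho$ lies below a prime of $A[1/\rho]$. This gives (a). ∎

## 6. Small representatives

The following lemma reduces infinitely many divisibility conditions to finitely many. Its bound is independent of the valuation and of the $\eta_j$.

**Lemma 3.** *Let $v$ be a real valuation on $\Omega$. Let $\eta_1,\dots,\eta_t$ have valuation $0$ and not be roots of unity. Given $n,N\ge1$, there is an integer $n'$ with*
$$1\le n'\le\min\{n,(4N)^{t+2}\},\qquad n'\equiv n\pmod N,$$
*such that*
$$v(\eta_j^{n'}-\xi)\le v(\eta_j^n-\xi)\qquad\text{for all } j\text{ and all }\xi\text{ with }\xi^N=1. \tag{3}$$
*In characteristic $0$ we may also require $v(n')\le v(n)$.*

*Proof.* We may assume $n>(4N)^{t+2}$, since otherwise $n'=n$ works. Let $p\ge0$ be the residue characteristic. We will build a set $T$ of at most $t+1$ primes not dividing $N$, and take $n'$ prime to all of them. Put $p$ in $T$ if $p>0$ and $p\nmid N$.

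*Discarding some indices.* If the residue of $\eta_j$ has infinite order, both sides of (3) are $0$, and we discard $j$. Otherwise let $\rho_j$ be its order. If some prime factor of $\rho_j$ does not divide $N$, put one such prime in $T$. Then $\rho_j\nmid Nn'$, so the left side of (3) is $0$, and we again discard $j$.

For each remaining $j$ write $\eta_j=\omega_j\theta_j$, where $\omega_j$ is a root of unity of order $\rho_j$ and $v(\theta_j-1)>0$. For $m\neq0$ put $\nu_j(m)=v(\theta_j^m-1)$, which is finite.

The quotient $(\theta_j^{mk}-1)/(\theta_j^m-1)$ has residue $k$. So $\nu_j(m)$ is a strictly increasing function of $\operatorname{ord}_pm$ if $p>0$, and is constant if $p=0$. For the same reason, if $\xi$ has $p$-power order then $v(\xi-1)$ depends only on that order.

*Choosing $n'$.* Let $\ell$ be a prime with $f=\operatorname{ord}_\ell N\ge1$. Call an integer $i\ge0$ *bad for $\ell$* in the following cases:

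- $\ell\ne p$, and $i<\operatorname{ord}_\ell\rho_j\le i+f$ for some $j$;
- $\ell=p$, and $\nu_j(p^i)=v(\xi-1)$ for some $j$ and some $\xi\neq1$ with $\xi^{p^f}=1$.

At most $tf$ integers are bad for $\ell$. Choose $i_\ell\in[f,(t+1)f]$ that is not bad, and impose
$$n'\equiv\begin{cases}n&\text{if }\operatorname{ord}_\ell n<i_\ell,\\ \ell^{i_\ell}&\text{otherwise,}\end{cases}\pmod{\ell^{i_\ell+f}}. \tag{4}$$
In both cases
$$n'\equiv n\pmod{\ell^{i_\ell}},\qquad \operatorname{ord}_\ell n'\le\min\{i_\ell,\operatorname{ord}_\ell n\}. \tag{5}$$

The conditions (4) define one class modulo a divisor of $N^{t+2}$. Let $\tau=|T|$. By inclusion–exclusion, among the first $4^\tau$ positive members of this class, more than $4^\tau/(\tau+1)-2^\tau\ge0$ are prime to $T$. Let $n'$ be one of them.

Then $n'\le(4N)^{t+2}$ and $n'\equiv n\pmod N$. If $p>0$, then also $\operatorname{ord}_pn'\le\operatorname{ord}_pn$. Hence $\nu_j(n')\le\nu_j(n)$, and $v(n')\le v(n)$ in characteristic $0$.

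*Checking (3).* Drop the index $j$, and assume $v(\eta^{n'}-\xi)>0$. Write $\xi=\xi_0\xi_1$, where $\xi_0$ has order prime to $p$ and $\xi_1$ has $p$-power order. If $p=0$, take $\xi_1=1$.

Then $\omega^{n'}=\xi_0$, so $\rho\mid Nn'$. For each prime $\ell\mid\rho$, (5) gives $\operatorname{ord}_\ell\rho\le i_\ell+f$. Since $i_\ell$ is not bad, $\operatorname{ord}_\ell\rho\le i_\ell$. By (5) again, $\rho\mid n-n'$, so $\omega^n=\xi_0$. It remains to prove that
$$v(\theta^{n'}-\xi_1)\le v(\theta^n-\xi_1).$$

If $\nu(n')\ne v(\xi_1-1)$, then
$$v(\theta^{n'}-\xi_1)=\min\{\nu(n'),v(\xi_1-1)\}\le\min\{\nu(n),v(\xi_1-1)\}\le v(\theta^n-\xi_1).$$

Otherwise $\xi_1\neq1$, so $p\mid N$ and $\operatorname{ord}_pn'$ is bad for $p$. The first case of (4) must then hold at $p$, so $\operatorname{ord}_p(n-n')\ge\operatorname{ord}_p(Nn')$. Consequently
$$v(\theta^n-\theta^{n'})\ge\nu(Nn')=v\big((\theta^{n'})^N-\xi_1^N\big)\ge v(\theta^{n'}-\xi_1).$$
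The ultrametric inequality finishes the proof. ∎

## 7. Proof of Theorem B

An LDS has a cyclotomic presentation, by Theorem A with $q=M+1$.

Now fix any presentation of a $K$-valued sequence $u$. Such a sequence is a linear recurrence. Fix $v\in\mathcal V$ and extend it to $\Omega$. If $v(\eta_j)\ne0$, then $v(\eta_j^n-\zeta)=n\min\{0,v(\eta_j)\}$. So for $n\equiv a\pmod L$ with $\kappa_a\neq0$,
$$v(u_n)=v(\kappa_a)+s_v(a)\,n+w(n), \tag{6}$$
where
$$w(n)=e_av(n)+\sum_{j:\,v(\eta_j)=0}v\big(P_{j,a}(\eta_j^n)\big)\ge0 .$$
Here and below, terms involving the $e_a$ are omitted in positive characteristic.

### Necessity

Let $u$ be an LDS. Then $u_n=0$ forces $u_{rn}=0$, so (B1) follows from Lemma 2(ii). Condition (B3) is immediate.

For (B2), we claim that $w$ is bounded on an infinite subset of any progression contained in a class with $\kappa_a\ne0$. Fix $n_1$ in the progression. Choose $c$ larger than each of the finitely many valuations $v(\eta_j^{n_1}-\zeta)$ and $v(n_1)$ that occur in $w(n_1)$.

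Each condition $v(\eta_j^n-\zeta)\ge c$ or $v(n)\ge c$ defines either the empty set or a coset of a subgroup of $\mathbb Z$ that does not contain $n_1$. So all large $n$ congruent to $n_1$ modulo a suitable integer satisfy none of these conditions. This proves the claim.

Let $n\to\infty$ in the class $a$ with $w(n)$ bounded. Since $v(u_n)\ge0$, (6) gives $s_v(a)\ge0$. Next let $n\to\infty$ in the class $a$ with $w(rn)$ bounded. Since $v(u_n)\le v(u_{rn})$ and $w(n)\ge0$, (6) gives $s_v(a)\le rs_v(b)$.

### Sufficiency

Assume (B1)–(B3). We first note that (B1) and (B2) hold for all $r\ge1$, not only for $r\le L$. This is clear except for the polynomial divisibility.

When $r$ is nonzero in $K$, that divisibility compares the multiplicity of $\zeta$ in $P_{j,a}$ with the multiplicity of $\zeta^r$ in $P_{j,b}$. So it depends only on $r \bmod L$. In characteristic $p$ we have $p\mid L$, so the case $r=p$ is assumed, and the general case follows by composition.

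Let $n,r\ge1$ with $u_{rn}\ne0$, and let $a$ and $b$ be the classes of $n$ and $rn$. By (B1), $u_n\neq0$. We show that $v(u_{rn})\ge v(u_n)$.

*Reducing $r$.* Apply Lemma 3 to the integer $r$, with $N=L$ and with those $\eta_j^n$ that have valuation $0$. We get $r'\equiv r\pmod L$ with $r'\le\min\{r,(4L)^{t+2}\}$ and $w(r'n)\le w(rn)$. Since $s_v(b)\ge0$, (6) gives $v(u_{r'n})\le v(u_{rn})$. So we may assume that $r\le(4L)^{t+2}$.

*Reducing $n$.* By (B1), $Q_j(T)=P_{j,b}(T^r)/P_{j,a}(T)$ is a monic polynomial. Its roots are $rL$-th roots of unity. For all $m\equiv a\pmod L$,
$$v\Big(\frac{C_{rm}}{C_m}\Big)=\big(rs_v(b)-s_v(a)\big)m+e_bv(r)+(e_b-e_a)v(m)+\sum_{j:\,v(\eta_j)=0}v\big(Q_j(\eta_j^m)\big).$$
The coefficients of $m$ and $v(m)$ are nonnegative.

Apply Lemma 3 to the integer $n$, with $N=rL$ and with those $\eta_j$ that have valuation $0$. We get $n'\equiv a\pmod L$ with $n'\le(4rL)^{t+2}$, such that no term on the right is larger at $m=n'$ than at $m=n$. Hence, by (B3),
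$$v(C_{rn}/C_n)\ge v(C_{rn'}/C_{n'})\ge\delta_v(a,b)\ge v(\kappa_a)-v(\kappa_b).$$

So $v(u_{rn})\ge v(u_n)$ for every $v\in\mathcal V$, that is, $u_{rn}/u_n\in R$. Finally, (B3) gives $u_1\in R$. So all $u_n$ lie in $R$, and $u$ is an LDS. ∎

## 8. Corollaries and examples

**Proof of Corollary 1.** The multiplicative relations among given algebraic numbers can be computed [M]. So we can compute the period, a basis $\gamma$ and the $U_a$, and we can factor the $U_a$ over $\overline{\mathbb Q}$.

If some nonzero $U_a$ is not cyclotomic, then $u$ is not an LDS, by §5. Otherwise we read off a presentation (1) and check the finitely many conditions of Theorem B. ∎

**Proof of Corollary 2.** Write $u_n=\sum_{i=1}^hg_i(n)\alpha_i^n$, with distinct $\alpha_i$ and nonzero polynomials $g_i$. By non-degeneracy, the $\alpha_i$ correspond to distinct monomials $y^{\mathbf a_i}$ of $U_1$.

By §5, $U_1=x^eP(y)$ with $P$ cyclotomic. So every $g_i$ has degree $e$, and the order of $u$ is $(e+1)h$. Thus $h$ is odd.

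Conjugating the coefficients and replacing $y$ by $y^{-1}$ multiplies each $y^{\mathbf m}-\zeta$, and hence $P$, by a unit. So the set $\{\mathbf a_i\}$ is centrally symmetric. As it has odd size, it contains its centre, say $\mathbf a_1$. Then $h\mathbf a_1=\sum_i\mathbf a_i$.

Therefore $\alpha_1^h$ is a root of unity times the rational number $\prod_i\alpha_i$. Every conjugate of $\alpha_1$ is then a characteristic root whose ratio to $\alpha_1$ is a root of unity. By non-degeneracy it equals $\alpha_1$. So $\alpha_1\in\mathbb Q$. ∎

**Example 1: the range in (B3) cannot be bounded in terms of the order and the period.** Let $N\ge3$ be odd, let $p\equiv1\pmod{2N}$ be prime, and let $c\geq 2$ have order $2N$ modulo $p$. The sequence $C_n=(c^n+1)(c^{Nn}-1)$ is an LDS of the type studied in [K].

Put $u_n=C_n$ for odd $n$, and $u_n=C_n/p$ for even $n$. This is an integer recurrence of order $8$ and period $2$, and it satisfies (B1) and (B2).

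If $n$ is odd and $N\nmid n$, then $p\nmid C_n$. For all other $n$,
$$\operatorname{ord}_pC_n=\operatorname{ord}_p(c^{2N}-1)+\operatorname{ord}_pn .$$
So $u_n\mid u_{rn}$ for all $r$ and all $n<N$, but $u_N\nmid u_{2N}$.

**Example 2: the exponential part cannot always be split off.** Put
$$u_n=\begin{cases}n\,2^{2n+1}&\text{if } n\equiv1\pmod3,\\ n\,2^n&\text{otherwise.}\end{cases}$$
This is an LDS. The only case that is not immediate is $r=2$ with $n\equiv1\pmod 3$, and there $u_{2n}=u_n$.

We claim that $u$ is not a product $u'u''$ of two LDS in $\mathbb Z$, where only finitely many primes divide terms of $u'$ and $\operatorname{ord}_2u''_n=o(n)$.

Suppose it were. By Theorem C with $G=1$, the sequence $u'$ is geometric on each class modulo some $L$, which we take divisible by $3$. Hence $\operatorname{ord}_2u''_n=\operatorname{ord}_2n+\beta(n)$, where $\beta$ has period $L$.

Take $n=4^j$ large, and an odd $r$ with $rn\equiv2n\pmod L$. From $u''_n\mid u''_{rn}$ we get $\beta(2n)\ge\beta(n)$. So $\operatorname{ord}_2u''_{2n}>\operatorname{ord}_2u''_n$. This contradicts $u_{2n}=u_n$ and $u'_n\mid u'_{2n}$.

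So the periodic and exponential factors in Granville's theorem cannot in general be merged into one LDS factor.
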